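# Fermion Mass Hierarchy from Kaluza–Klein Tails in a Six Dimensional $SO(10)$ Grand Unified Theory on $T^2/Z_2$

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a supersymmetric $SO(10)$ theory on $T^2/Z_2$ in which order-one couplings give $m_u/m_t\sim(M_*^2V)^{-2}$, where $M_*$ is the cutoff and $V$ the area of the torus. We show that the usual volume suppression of zero modes cannot go below $(M_*^2V)^{-1}$. The additional power comes from a derivative coupling between a brane field and the Kaluza–Klein towers, which we sum exactly. The observed hierarchy then needs $M_*^2V\approx600$, in place of about $4\times10^5$ in earlier models, and this is within the estimated perturbative range. The model has no 5D fields and no assumed texture zeros, and its gauge anomalies cancel in the bulk and at each fixed point. Its massless charged fields are those of the MSSM. It gives small quark mixings, large lepton mixings, $m_s\ne m_\mu$, and a see-saw scale $V^{-1/2}$.

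## 1 Introduction

Grand unified theories (GUTs) on orbifolds break the unified group and split the Higgs doublets from the triplets by boundary conditions [1]. For $SO(10)$ this can be done in six dimensions on $T^2/Z_2$ [2]. The same geometry may also explain the fermion masses, because the couplings of a bulk field to a brane are diluted by the volume. The natural small parameter is

$$\epsilon=\frac1{M_*\sqrt V},\qquad V=(2\pi)^2R_5R_6. \tag{1}$$

Two approaches have been followed in six dimensional (6D) $SO(10)$ orbifold models. In the first, the three generations feel different numbers of dimensions. Haba, Kondo and Shimizu [3] mixed brane generations with 6D and 5D vector-like fields and obtained $m_u:m_c:m_t\sim\epsilon^2:\epsilon:1$. A simpler version was given in Ref. [4], and related $SU(5)$ models in Ref. [5]. However, the data then require $M_*^2V\sim10^5$ or more, where the 6D gauge theory is expected to be strongly coupled. This tension was noticed in Ref. [5]. In addition, Ref. [3] assumes that certain allowed mass terms vanish, and it gives $m_s=m_\mu$ at leading order.

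The second approach uses only 6D and 4D fields, without [6] or with [7] magnetic flux. It describes the data well, but the mass hierarchy is supplied by the choice of couplings. Order-one couplings suffice in 5D $SO(10)$ models [8], which use a bulk mass for each generation. A 6D hypermultiplet has no such mass term.

In this paper we first show that $m_u/m_t\gtrsim\epsilon^2$ holds in the whole first class of models. We then construct a model, with only 6D and 4D fields, in which generic couplings give

$$m_u:m_c:m_t\sim\epsilon^4:\epsilon^2:1,\qquad m_d:m_s:m_b\sim m_e:m_\mu:m_\tau\sim\epsilon^2:\epsilon:1,$$
$$|V_{us}|\sim|V_{cb}|\sim\epsilon,\qquad |V_{ub}|\sim\epsilon^2. \tag{2}$$

This is the pattern of Ref. [3] with every exponent doubled. The third-generation $\mathbf{10}$ of $SU(5)$ lives on the Higgs brane, and the second is a bulk zero mode. The first lives on another brane and reaches the Higgs field only through a tail falling as the inverse square of the distance. To our knowledge, no earlier 6D $SO(10)$ orbifold model derives the hierarchy from order-one couplings at a perturbative radius.

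Several ingredients are known. Transmission of flavor breaking by bulk fields was proposed in Refs. [9, 10]; Ref. [10], which generates Yukawa couplings by Kaluza–Klein (KK) exchange between branes, is the closest in mechanism. Hierarchies from the power behavior of wave functions occur on vortices and in F-theory [11]. Yukawa couplings were placed on the $SU(5)$ brane in Ref. [4], and Ref. [5] avoided $m_s=m_\mu$ by taking one $\mathbf{10}$ from two bulk multiplets.

Section 2 gives the bound and defines the model. In section 3 we sum the KK towers and find the light fields. Section 4 derives the masses and mixings, and section 5 is a summary.

## 2 $SO(10)$ GUT on $T^2/Z_2$

### 2.1 The orbifold

We use the orbifold of Ref. [3]. The coordinate $w=(x_5+ix_6)/\sqrt V$ has periods $t^{-1/2}$ and $it^{1/2}$, where $t=R_6/R_5$ is held fixed. The fixed points $O_I$ ($I=0,\dots,3$) are at

$$w_0=0,\qquad w_1=\tfrac12t^{-1/2},\qquad w_2=\tfrac i2t^{1/2},\qquad w_3=w_1+w_2 .$$

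Their gauge groups are $SO(10)$, $SU(5)\times U(1)_X$, flipped $SU(5)\times U(1)$, and the Pati–Salam group, respectively. The only zero modes of the gauge multiplet are the vector multiplets of the standard model (SM) and of $U(1)_X$ [2].

A hypermultiplet consists of chiral superfields $\phi$ and $\tilde\phi$ in conjugate representations. A component of $\phi$ has parity $p_I=\eta_I\Pi_I$ at $O_I$, and its partner in $\tilde\phi$ has parity $-p_I$. The signs $\eta_I$ obey $\eta_0\eta_1\eta_2\eta_3=1$, and $\Pi_I$ is given in Table 1. The component is multiplied by $p_0p_1$ and $p_0p_2$ under the two translations. It has a constant mode only if it is *totally even*, with all $p_I=+$. Its partner has one only if it is *totally odd*.

| in $\mathbf{16}$ | in $\mathbf{10}$ | $(\Pi_0,\Pi_1,\Pi_2,\Pi_3)$ |
|---|---|---|
| $Q$ | $h_W$ | $(+,+,+,+)$ |
| $U,E$ | $h_C$ | $(+,+,-,-)$ |
| $D,N$ | $\bar h_C$ | $(+,-,+,-)$ |
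| $L$ | $\bar h_W$ | $(+,-,-,+)$ |

Table 1: Parities. All fields are left-handed; $h_W$ and $h_C$ are the doublet and triplet of $\mathbf 5_{2}$.

We write $u=\sqrt V\phi$, so that the kinetic term is $\int|u|^2d^2w$ on a torus of unit area. With $\partial=\partial/\partial w$, the bulk superpotential [12] is

$$W_{\rm bulk}=2\epsilon M_*\int\tilde u\,\bar\partial u\;d^2w .$$

A bulk field with $k$ derivatives, measured in units of $M_*$, enters a brane coupling as

$$[u]_{I,k}=\epsilon^{k+1}\partial^ku(w_I),\qquad(-1)^k=p_I. \tag{3}$$

Operators containing $\bar\partial u$ are proportional to the bulk field equation, and we remove them by field redefinitions.

### 2.2 A limit on volume suppression

Consider any model that keeps only brane fields and zero modes and has one light Higgs pair. Suppose that each field $\varphi_i$ has an order-one kinetic term and enters the superpotential through $s_i\varphi_i$, with $\epsilon\le s_i\le1$. This covers 4D, 5D and 6D fields. Suppose also that the remaining coefficients do not depend on the radii. Arbitrary texture zeros and vector-like masses are allowed. Then the non-zero masses in each charged sector satisfy

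$$m_{\min}/m_{\max}\ge c\,\epsilon^2, \tag{4}$$

where $c>0$ is independent of the radii.

To prove this, use $s_i\varphi_i$ as variables. The superpotential no longer contains the radii. Therefore neither the space of light fields nor their holomorphic Yukawa matrix $Y_0$ depends on them. The kinetic matrices have eigenvalues between $1$ and $\epsilon^{-2}$, up to constants, and so do their restrictions to the light fields. The physical matrix is thus $S_L^TY_0S_R$ times a common Higgs factor, where the singular values of $S_{L,R}$ lie between $\epsilon$ and $1$. Each singular value of $Y_0$ is multiplied by a number between $\epsilon^2$ and $1$, which gives Eq. (4).

The model of Ref. [3] saturates the bound, since its parameter $\epsilon_1$ equals $\sqrt\epsilon$. Its choice $\epsilon_1=0.04$ means $M_*^2V\approx4\times10^5$. Naive dimensional analysis [13] estimates the 6D loop parameter as

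$$\frac{C_2\,g_6^2M_*^2}{128\pi^3}\approx\frac{M_*^2V}{2000}, \tag{5}$$

where $C_2=8$, $g_6^2=g_4^2V/2$ and $g_4^2\approx0.5$. This is about $200$ for that choice. For the value $\epsilon=0.04$ needed in Eq. (2), it is $0.3$.

### 2.3 Higgs and matter configurations

The fields are listed in Table 2. Besides the gauge symmetry we impose $U(1)_R$, a $Z_3$ with charge $q$, and a parity under which only the $\Sigma_\alpha$ hypermultiplets are odd. A field $\tilde\phi$ has charges $2-R$ and $-q$.

| field | location | representation | $\eta_I$ | $R$ | $q$ | constant mode |
|---|---|---|---|---|---|---|
| $A$ | bulk | $\mathbf{16}$ | $(+,+,+,+)$ | 1 | 0 | $Q$ |
| $A'$ | bulk | $\mathbf{16}$ | $(+,+,-,-)$ | 1 | 0 | $U,E$ |
| $B$ | bulk | $\mathbf{16}$ | $(-,+,+,-)$ | 1 | $-1$ | $\tilde L$ |
| $B'$ | bulk | $\mathbf{16}$ | $(-,+,-,+)$ | 1 | $-1$ | $\tilde D,\tilde N$ |
| $G$ | bulk | $\mathbf{10}$ | $(+,+,-,-)$ | 2 | $-1$ | $h_C$ |
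| $G'$ | bulk | $\mathbf{10}$ | $(+,-,+,-)$ | 2 | $-1$ | $\bar h_C$ |
| $\Sigma_{1,\dots,4}$ | bulk | $\mathbf{10}$ | all four with $\eta_0=+$ | 1 | 0 | $\mathbf 5+\bar{\mathbf 5}$ |
| $\psi$ | $O_0$ | $\mathbf{16}$ | | 1 | 0 | |
| $T$ | $O_1$ | $\mathbf{10}_{-1}$ | | 1 | 0 | |
| $F_{1,2,3}$ | $O_1$ | $\bar{\mathbf 5}_3$ | | 1 | $+1$ | |
| $N_{1,2,3}$ | $O_1$ | $\mathbf 1_{-5}$ | | 1 | $-1$ | |
| $H,\ \bar H$ | $O_1$ | $\mathbf 5_2,\ \bar{\mathbf 5}_{-2}$ | | 0 | $0,\ -1$ | |
| $\chi,\ \bar\chi$ | $O_1$ | $\mathbf 1_{-5},\ \mathbf 1_5$ | | 0 | 0 | |

Table 2: Field content. The three light $\mathbf{10}$'s come from $\psi$, $A+A'$ and $T$, which have identical global charges.

Let us check the anomalies. With traces in the vector representation,

$$\mathrm{tr}_{45}F^4=2\,\mathrm{tr}F^4+3(\mathrm{tr}F^2)^2,\qquad \mathrm{tr}_{16}F^4=-\mathrm{tr}F^4+\tfrac34(\mathrm{tr}F^2)^2 .$$

Six vectors and four spinors therefore cancel the whole bulk gauge anomaly, as in Refs. [3, 6].

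At $O_I$, a hypermultiplet component contributes $p_I/4$ times the anomaly $\mathcal A$ of a 4D chiral multiplet, and the gauge multiplet contributes nothing [14]. There is no anomaly at $O_0$. For the vectors, $\sum\eta_1=\sum\eta_2=0$, and at $O_3$ they split into real representations. For the spinors, $\sum\eta_I=(0,4,0,0)$. This leaves only $O_1$, where the bulk and brane fields add up to

$$\big[\mathcal A_{10}-\mathcal A_{\bar5}-\mathcal A_1\big]+\big[\mathcal A_{10}+3\mathcal A_{\bar5}+3\mathcal A_1\big]=2\mathcal A_{16}=0 .$$

We include every brane operator allowed by the symmetries, up to any fixed number of derivatives, with order-one coefficients. The $Z_3$ may be violated freely at $O_2$ and $O_3$. At $O_0$ and $O_1$, its violation costs a factor $\epsilon$; section 3.1 shows how this factor arises from order-one couplings. Omitting the index $I$, the terms that matter are

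$$W_0=M_*\psi\big(\lambda[\tilde A]_1+\lambda'[\tilde A']_1+\epsilon\nu[\tilde B]_0+\epsilon\nu'[\tilde B']_0\big)+\epsilon y_0\,\psi\psi[\tilde G']_1+\cdots, \tag{6}$$

$$\begin{aligned}W_1={}&h_{ab}T_aT_bH+f_{ai}T_aF_i\bar H+y_{ij}F_iN_jH\\&+\epsilon M_*\Big\{F_i\big(\mu_i[\tilde B]_0+\mu'_i[\tilde B']_0\big)+\mu_HH[G']_0+\bar\mu_H\bar H[G]_0+\tfrac12m_{ij}N_iN_j\Big\}+\cdots.\end{aligned} \tag{7}$$

Here $T_a=([A]_0,[A']_0,T)$ are $\mathbf{10}$'s of $SU(5)$, labeled by $a=A,A',T$. The matrix $h$ is symmetric and normalized as the coefficient of $Q_aU_bH$; $y_0$ is normalized in the same way. The matrix $m$ contains $\langle\bar\chi\rangle^2/M_*^2$. We also allow general positive brane kinetic terms of order one. The estimates below include all the omitted terms.

The $\lambda$ and $\lambda'$ terms are the essential ones. Since $\tilde A$ and $\tilde A'$ vanish at $O_0$ in all their components, their first derivatives there are gauge covariant. These are the leading couplings of $\psi$ to the two hypermultiplets, and they involve only massive KK modes. Gauge invariance forbids some of the other derivative operators, but we never need those to be present.

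## 3 Kaluza–Klein towers, light fields, and $M_R$

### 3.1 Summing the towers

Fix an SM representation $r$ together with its $R$ charge and $\Sigma$ parity. For Higgs fields we take $r$ to have $R=0$. Let $u^a$ be the bulk fields of type $r$. Let $J_I$ list the brane fields $b$ of type $r$ at $O_I$ and the operators $[u^a]_{I,k}$. No brane field has the conjugate type, so the corresponding list $\tilde J_I$ contains only the $[\tilde u_a]_{I,k}$. The most general quadratic superpotential for a charged $r$ is

$$W/M_*=2\epsilon\int\tilde u_a\bar\partial u^a\,d^2w+\sum_I\tilde J_I^TM_IJ_I. \tag{8}$$

Brane couplings in codimension two need a regulator [15]. We average Eq. (3) with a smooth radial profile $\rho(w)=\epsilon^{-2}\rho_0(|w|/\epsilon)$ of unit integral, supported in $|w|\le\epsilon$. This corresponds to a brane thickness $1/M_*$.

A massless mode solves the $F$-term equations of the $\tilde u_a$:

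$$2\bar\partial u^a=-\sum_{I,k}\sigma^a_{I,k}(-\epsilon\partial)^k\rho(w-w_I),\qquad\sigma_I=M_IJ_I. \tag{9}$$

The sum runs over $(-1)^k=-p^a_I$. Let $g_a$ be the odd Green function of $2\bar\partial$ with the periodicity of $u^a$. It obeys $2\bar\partial g_a=\delta^2(w)$, with $-1$ added on the right in the periodic case, and $g_a\simeq1/(2\pi w)$ near the origin. The general solution is

$$u^a=c^a-\sum_{I,k}\sigma^a_{I,k}(-\epsilon\partial)^k(g_a*\rho)(w-w_I). \tag{10}$$

The constant $c^a$ exists only for a totally even field. For a totally odd field, integrating Eq. (9) gives the constraint

$$\sum_I\sigma^a_{I,0}=0. \tag{11}$$

Now evaluate Eq. (10) on the branes. The function $g_a$ is harmonic away from its pole, so a radial average there returns its central value. Near the origin, $g_a-1/(2\pi w)$ is also harmonic. The radial average of $\partial^n(1/w)$ about the pole vanishes by angular integration. Hence

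$$[u^a]_{I,k}=\epsilon c^a\delta_{k0}-\sum_{I',k'}(-1)^{k'}\epsilon^{1+k+k'}g_a^{(k+k')}(w_I-w_{I'})\,\sigma^a_{I',k'}, \tag{12}$$

where $g^{(n)}=\partial^ng$ and the pole is omitted for $I=I'$. This formula includes the entire KK tower and does not depend on $\rho_0$.

With $\sigma_I=M_IJ_I$, Eq. (12) is a finite linear system with matrix $1+O(\epsilon)$. For small $\epsilon$ it has a unique solution for each choice of $b$ and $c$. The massless modes are thus the choices of $(b,c)$ that satisfy Eq. (11). Their Yukawa couplings follow by evaluating the cubic terms on these solutions.

The brane terms have finite rank and do not change the index of $\bar\partial$. The number of massless $r$ minus the number of massless conjugates is therefore

$$\#b+\#(\text{totally even})-\#(\text{totally odd}).$$

If the constraints (11) are independent, this equals the number of massless $r$, and no conjugate field is massless.

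We need two special values. Let $\gamma_0=g^{(1)}(w_1)$ for a periodic field. Let $\gamma_1=g^{(1)}(w_1)$ for a field that is periodic in $x_5$ and antiperiodic in $x_6$. In the second case, the pole and the periodicity fix

$$g^{(1)}(w)=-\frac{\pi t}2\sum_{n\in\mathbb Z}\frac{(-1)^n}{\sin^2\pi(\sqrt t\,w-int)},\qquad\gamma_1=-\frac{\pi t}2\sum_{n\in\mathbb Z}\frac{(-1)^n}{\cosh^2\pi nt}. \tag{13}$$

For $t=1$ this gives $\gamma_1=-1.547$.

In fact $\gamma_1\ne0$ for every $t$. On the torus doubled in $x_6$, this $g$ is elliptic with two simple poles, so it has exactly two zeros. Being odd and periodic in $x_5$, it vanishes at $w_1$ and at the translate of $w_1$. These are therefore its only zeros, and they are simple.

Equation (12) also accounts for the size of $Z_3$ breaking, in the manner of Ref. [9]. Add two gauge-singlet hypermultiplets $S_\pm$ with $R=0$, $q=\pm1$ and parities $(+,+,-,-)$. Let $Z_3$ be violated only at $O_2$, by order-one couplings that include terms linear in $\tilde S_\pm$. These are constant sources $\sigma_{2,0}\sim M_*$. To leading order they give $[S_\pm]_{I,0}=-\epsilon\,\sigma_{2,0}\,g(w_I-w_2)$ at $O_0$ and $O_1$. Both values are non-zero and of order $\epsilon M_*$, as assumed in section 2.3.

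Finally we need the norm of Eq. (10). Define

$$\delta=\epsilon\sqrt{|\ln\epsilon|}.$$

A source with $k=0$ produces a simple pole, with norm $O(|\sigma|\sqrt{|\ln\epsilon|})$. For $k\ge1$, note that convolution with $\partial g$ multiplies each non-constant Fourier mode by a number of modulus $1/2$. By Parseval's identity, such sources have squared norm

$$\frac14\sum_I\Big\|\sum_{k\ge1}\sigma_{I,k}\,\epsilon(-\epsilon\partial)^{k-1}\rho\Big\|^2+O(\epsilon^2|\sigma|^2). \tag{14}$$

The first term is independent of $\epsilon$ and of the periodicity. It only adds to the brane kinetic terms.

### 3.2 The massless fields

Below, $j$ denotes the largest $|[u^a]_{I,k}|$ in the mode under discussion.

**$Q$, $U$ and $E$.** Each has two brane fields, one totally even bulk field, and no constraint. There are exactly three massless modes, labeled by $x=(b_\psi,c,b_T)$.

The field $\psi$ sources $A,A'$ only with $k'\ge1$, and it sources $B,B'$ with a factor $\epsilon$. All four bulk $\mathbf{10}$'s are even at $O_1$, so $T$ sources them only with $k'\ge1$. The remaining sources are $O(j)$, and they contribute $O(\epsilon j)$ to Eq. (12). It follows that

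$$j=O(\epsilon^2|x_1|+\epsilon|x_2|+\epsilon^2|x_3|). \tag{15}$$

For $Q$, the field $A$ is periodic and $A'$ is antiperiodic in $x_6$. Equation (12) then gives

$$[A]_{1,0}\simeq\epsilon x_2+\epsilon^2\lambda\gamma_0x_1,\qquad[A']_{1,0}\simeq\epsilon^2\lambda'\gamma_1x_1 .$$

The errors are $O(\epsilon|\Delta x|)$, where $\Delta=\mathrm{diag}(\epsilon^2,\epsilon,1)$. For $U$ and $E$, the roles of $A$ and $A'$ are exchanged. The fields $T_a$ of Eq. (7) are therefore

$$T_a=\big[(C_r+O(\epsilon))\,\Delta x\big]_a,\qquad C_Q=\begin{pmatrix}\lambda\gamma_0&1&0\\\lambda'\gamma_1&0&0\\0&0&1\end{pmatrix},\quad C_U=C_E=\begin{pmatrix}\lambda\gamma_1&0&0\\\lambda'\gamma_0&1&0\\0&0&1\end{pmatrix}. \tag{16}$$

The determinants are $-\lambda'\gamma_1$ and $\lambda\gamma_1$, so both matrices are invertible when $\lambda\lambda'\ne0$. The operators at $O_1$ with $k\ge2$ are $O(\epsilon|\Delta x|)$.

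**$L$ and $D$.** Each has four brane fields and one totally odd bulk field. The field $\psi$ acts as above, and every bilinear of $F_i$ with a bulk field violates $Z_3$. Thus $j=O(\epsilon^2|b|)$. For $L$, the constraint (11) becomes

$$\nu\,b_\psi+\mu_ib_{F_i}+O(\epsilon|b|)=0. \tag{17}$$

For $D$ the same holds with $\nu',\mu'$. If $\nu\nu'\ne0$, there are exactly three modes of each type, labeled by the $b_{F_i}$.

**Higgs fields.** Every bilinear of $H$ or $\bar H$ with $G$ or $G'$ violates $Z_3$. Hence all sources are $O(\epsilon b)$, and $j=O(\epsilon^2b)$.

The triplet of $H$ has a constraint, $\mu_Hb+O(\epsilon b)=0$, and so it has no massless mode for $\mu_H\ne0$. The doublet has no constraint and gives one massless mode. The same holds for $\bar H$. This is an orbifold form of the missing partner mechanism [16].

Since $\tilde G$ and $\tilde G'$ are odd at $O_0$, the Higgs modes are only $O(\epsilon^3b)$ there. For $H$, the leading term is $[\tilde G']_{0,1}=-\epsilon^3\gamma_1\mu_Hb$.

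**The fields $\Sigma_\alpha$.** Each component has one constant mode and one constraint. The constraint reads $\epsilon c\,(M_\Sigma+O(\epsilon))=0$, where $M_\Sigma$ is the sum of the four brane masses that pair the constant modes. No mode survives if $M_\Sigma\ne0$.

The constraints are independent in every sector. The massless SM-charged fields are therefore exactly those of the MSSM.

### 3.3 $U(1)_X$ breaking and $M_R$

We break $U(1)_X$ at $O_1$ with the term $\Xi(\chi\bar\chi-v_\chi^2)$, where $\Xi$ is a neutral field with $R=2$ and $v_\chi\sim M_*$.

Consider the bulk SM singlets of $A,A',B,B'$ and the singlet in $\psi$, with their $U(1)_X$-conserving couplings. Their parities are those of $D$. Add a source $\sigma_1$ of size $s$ at $O_1$. Equations (11) and (12) give $b_\psi=O(s/\epsilon)$ and $j=O(\epsilon s)$, and there is no massless mode.

All these $u^a$ are odd at $O_1$. The response there has $k\ge1$, so it is $O(\epsilon^2s)+O(\epsilon^3b_\psi)=O(\epsilon^2s)$. The propagator of this system between operators at $O_1$ is therefore $O(\epsilon^2)$.

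Every term containing $N_i$, $\chi$ or $\bar\chi$ is located at $O_1$. Integrating out the system thus changes the dimensionless couplings of $W_1$ by $O(\epsilon^2)$. The neutrino Yukawa couplings at the other fixed points contain the Higgs tail and give smaller corrections. The largest is that of $\psi$, of order $\epsilon^4\cdot\epsilon^{-1}$.

We are left with three right-handed neutrinos $N_i$, with Yukawa matrix $y+O(\epsilon^2)$ and mass matrix

$$M_R=\epsilon M_*\big(m+O(\epsilon)\big)=V^{-1/2}\big(m+O(\epsilon)\big). \tag{18}$$

## 4 Fermion Mass Hierarchy

### 4.1 Mass matrices

We first normalize the fields. In the charged massless modes, every source is $O(\epsilon)$ except the $k\ge1$ sources of $\psi$ and $T$. By Eq. (14), these add constants to the kinetic terms of $\psi$ and $T$, and the constants are the same for all components of each multiplet. Kinetic mixing on a brane between brane and bulk fields is $O(\epsilon)$.

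We rescale the brane fields so that their kinetic terms, including these constants, are canonical. Up to $O(\delta)$, the kinetic matrices are then

$$K_{Q,U,E}=1,\qquad K_L=1+\frac{\mu^\dagger\mu}{|\nu|^2},\qquad K_D=1+\frac{\mu'^\dagger\mu'}{|\nu'|^2}, \tag{19}$$

where $\mu$ and $\mu'$ are row vectors.

The off-diagonal corrections cannot spoil the hierarchy. Write $K_Q=Z^\dagger Z$ with $Z$ upper triangular. Then $\Delta Z^{-1}=(1+O(\delta))\Delta$, and similarly for $U$ and $E$. The same argument shows that even order-one corrections to the kinetic matrices would leave the powers of $\epsilon$ unchanged.

Next we collect the Yukawa couplings from the four branes.

- At $O_1$, the leading terms are $h$ and $f$, evaluated on Eq. (16). The $\mathbf{10}$'s of $B,B'$ are $O(|\Delta x|)$ there, but their couplings to $H$ and $\bar H$ violate $Z_3$ and are smaller by $\epsilon$. The bulk parts of the Higgs, $D$ and $L$ modes are $O(\epsilon^2)$.
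- At $O_2$ and $O_3$, the $Q,U,E$ modes are $O(|\Delta x|)$ by Eq. (15), and the Higgs modes are $O(\epsilon^2)$. These terms are subleading.
- At $O_0$, the Higgs modes are $O(\epsilon^3)$. This makes every term subleading, except possibly the up-type coupling of $\psi\psi$. That coupling violates $Z_3$, so it is $\epsilon^4h_0$ with $h_0=-\gamma_1\mu_Hy_0$.

We obtain the main result:

$$\begin{aligned}Y_u&=\Delta\big[C_Q^ThC_U+\mathrm{diag}(h_0,0,0)+O(\delta)\big]\Delta,\\ Y_d&=\Delta\big[C_Q^TfK_D^{-1/2}+O(\delta)\big],\\ Y_e^T&=\Delta\big[C_U^TfK_L^{-1/2}+O(\delta)\big].\end{aligned} \tag{20}$$

The leading matrices in the brackets do not depend on $\epsilon$. If the massive KK modes were dropped, the first generation would be massless. This is how the model escapes Eq. (4).

The see-saw mechanism gives

$$m_\nu=-v_u^2\sqrt V\,\Big[(K_L^{-1/2})^T\,y\,m^{-1}y^T\,K_L^{-1/2}+O(\delta)\Big]. \tag{21}$$

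Since $y$ and $m$ are unconstrained, the neutrino masses show no hierarchy and the lepton mixings are generically large [17]. For $1/R_5=1/R_6=10^{16}$ GeV and $v_u=174$ GeV, the prefactor is $0.02$ eV, close to the atmospheric scale.

### 4.2 Masses and mixings

For $a,b\in\{A,A'\}$ define $\hat h_{ab}=h_{ab}-h_{aT}h_{Tb}/h_{TT}$. Let $d_a$ and $e_a$ be the rows of $fK_D^{-1/2}$ and $fK_L^{-1/2}$.

The product of the $n$ largest singular values of a matrix is the norm of its $n$-th exterior power. For Eq. (20), this norm is dominated by the last $n$ rows, and for $Y_u$ also by the last $n$ columns. With relative errors $O(\delta)$ we find

$$y_t=|h_{TT}|,\qquad y_c=\epsilon^2|\hat h_{AA'}|,\qquad y_u=\epsilon^4\Big|h_0-\lambda\lambda'\gamma_1^2\frac{\det\hat h}{\hat h_{AA'}}\Big|,$$

$$y_b=|d_T|,\qquad y_sy_b=\epsilon|d_A\wedge d_T|,\qquad y_dy_sy_b=\epsilon^3|\lambda'\gamma_1\det d|,$$

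$$y_\tau=|e_T|,\qquad y_\mu y_\tau=\epsilon|e_{A'}\wedge e_T|,\qquad y_ey_\mu y_\tau=\epsilon^3|\lambda\gamma_1\det e|. \tag{22}$$

The strange quark and the muon are governed by different rows of $f$, so their masses are independent.

For the quark mixings we use the standard diagonalization of hierarchical matrices [18]. Factor the up and down brackets of Eq. (20) as $\mathcal L\mathcal P$, where $\mathcal L$ is upper triangular with unit diagonal. Choose $\mathcal P$ lower triangular for $Y_u$, and with orthogonal rows for $Y_d$. At leading order, the left rotation agrees with $\Delta\mathcal L\Delta^{-1}$ above the diagonal. Hence $V_{ij}=\epsilon^{j-i}(\mathcal L_u^{-1}\mathcal L_d)_{ij}$ for $i<j$, up to phase conventions.

In both sectors the entries have the form

$$\mathcal L_{23}=\alpha,\qquad\mathcal L_{13}=\lambda\gamma_0\alpha+\lambda'\gamma_1\alpha',\qquad\mathcal L_{12}=\lambda\gamma_0+\lambda'\gamma_1\beta,$$

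with

$$(\alpha,\alpha',\beta)_u=\Big(\frac{h_{AT}}{h_{TT}},\frac{h_{A'T}}{h_{TT}},\frac{\hat h_{A'A'}}{\hat h_{AA'}}\Big),\qquad(\alpha,\alpha',\beta)_d=\Big(\frac{d_Ad_T^\dagger}{|d_T|^2},\frac{d_{A'}d_T^\dagger}{|d_T|^2},\frac{d_{A'}^\perp d_A^{\perp\dagger}}{|d_A^\perp|^2}\Big).$$

Here $\perp$ denotes the part orthogonal to $d_T$. The constant $\gamma_0$ cancels, and

$$V_{cb}=\epsilon(\alpha_d-\alpha_u),\qquad V_{us}=\epsilon\lambda'\gamma_1(\beta_d-\beta_u),$$
$$V_{ub}=\epsilon^2\lambda'\gamma_1\big[\alpha'_d-\alpha'_u-\beta_u(\alpha_d-\alpha_u)\big]. \tag{23}$$

The example below shows that none of the coefficients in Eqs. (22) and (23) vanishes identically. Each can therefore vanish only on a set of couplings of measure zero. Outside these sets, and those excluded in section 3.2, Eq. (2) holds as $\epsilon\to0$.

### 4.3 An example

Take a square torus with $\epsilon=0.04$, and set $\lambda=1.40$, $\lambda'=-0.78$ and $y_0=0$. Choose $\mu=0$ and $\mu'=(0,0,\nu')$, so that $K_L=1$ and $K_D=\mathrm{diag}(1,1,2)$. In the order $(A,A',T)$, let

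$$\frac h{h_{TT}}=\begin{pmatrix}-2.05&1.69&-0.5\\1.69&-0.56&0.5\\-0.5&0.5&1\end{pmatrix},\qquad\frac f{f_{T3}}=\begin{pmatrix}0&0.32&0.53\\0.35&1.40&0.86+1.70i\\0&0&1\end{pmatrix}.$$

The zeros of $f$ are a choice of basis for the $F_i$. The other zeros only simplify the arithmetic. The intermediate values are

$$\lambda\gamma_1=-2.166,\qquad\lambda'\gamma_1=1.207,\qquad(\hat h_{AA},\hat h_{AA'},\hat h_{A'A'})=(-2.30,\,1.94,\,-0.81)\,h_{TT},$$
$$\beta_d=4.375,\qquad\beta_u=-0.418 .$$

Substitution into Eqs. (22) and (23) gives Table 3.

| quantity | leading order | GUT-scale value [7] |
|---|---|---|
| $m_u/m_t$ | $6.6\times10^{-6}$ | $6.5\times10^{-6}$ |
| $m_c/m_t$ | $3.1\times10^{-3}$ | $3.1\times10^{-3}$ |
| $m_d/m_b$ | $9.6\times10^{-4}$ | $9.5\times10^{-4}$ |
| $m_s/m_b$ | $0.018$ | $0.018$ |
| $m_e/m_\tau$ | $2.7\times10^{-4}$ | $2.7\times10^{-4}$ |
| $m_\mu/m_\tau$ | $0.058$ | $0.058$ |
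| $m_b/m_\tau$ | $0.71$ | $0.72$ |
| $\lvert V_{us}\rvert$ | $0.23$ | $0.23$ |
| $\lvert V_{cb}\rvert$ | $0.041$ | $0.041$ |
| $\lvert V_{ub}\rvert$ | $0.0036$ | $0.0036$ |
| Jarlskog invariant (modulus) | $3.1\times10^{-5}$ | $3.0\times10^{-5}$ |

Table 3: The example, compared with the input values in Table III of Ref. [7].

The reference values were obtained with two-Higgs-doublet running. MSSM values depend on $\tan\beta$ and on thresholds, and would shift the couplings by modest factors.

The example has more parameters than observables and omits corrections of order $\delta$, so it is not a prediction. It shows that the observed ratios are reached with non-zero couplings between $0.3$ and $2.1$ in modulus. As in Ref. [3], $m_b/m_t$ is attributed to a large $\tan\beta$.

## 5 Summary and Discussion

Volume suppression of zero modes gives at best $m_u/m_t\sim(M_*^2V)^{-1}$. We have built a 6D $SO(10)$ model in which the KK towers give $(M_*^2V)^{-2}$ instead. The same hierarchy is obtained with radii 25 times smaller, in units of the cutoff, than in Ref. [3], and the estimated loop parameter drops from about $200$ to $0.3$. The 5D fields, the assumed absence of mixing terms, and the relation $m_s=m_\mu$ are all removed. The Higgs doublets are brane fields, so the top quark also needs no large coupling.

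The derivation is at tree level in the effective theory. It takes $\epsilon$ as an input and relies on the global symmetries of section 2.3, none of which distinguishes the generations. We have not treated gravity, radius stabilization or supersymmetry breaking.

The $R$ symmetry forbids the $\mu$ term and proton decay through operators of dimension four and five. The dimension-six rate remains to be computed. So do the threshold corrections to gauge coupling unification. The mass terms above place the color triplets and two vector-like $\mathbf 5+\bar{\mathbf 5}$ pairs near $\epsilon^2M_*\sim10^{14}$ GeV, and these states must be included in that calculation.
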